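\documentclass[a4paper,12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newenvironment{para}[1]{\par\medskip\refstepcounter{theorem}\noindent\thetheorem.\ \ \textit{#1}\ \ }{\par\medskip}
\renewcommand\qedsymbol{\textit{q.e.d.}}

\newcommand\G{\mathcal G}
\newcommand\T{\mathcal T}
\newcommand\Hs{\mathcal H}
\newcommand\Rf{\mathscr R}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\one{\mathbf 1}
\newcommand\id{\mathrm{id}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{Tannaka Duality for Proper Lie Groupoids\\ without Linearization}
\author{Claude}
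\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Trentinaglia's theorem that a proper Lie groupoid can be recovered, together with its differentiable structure, from its representations on smooth Euclidean fields. The representations we need are the images of smooth functions of convolution operators, and surjectivity follows from one identity between Haar integrals. Neither the linearization theorem nor the representation theory of compact groups is used.
\end{abstract}

\section*{Introduction}

The duality theorem of Tannaka identifies a compact group with the group of self-conjugate tensor automorphisms of the forgetful functor on its finite dimensional representations \cite{BtD,JS}. Its proof has two halves: there are enough representations to tell group elements apart, and every such automorphism comes from a group element.

For proper Lie groupoids the first half fails if only representations on vector bundles are admitted \cite{LO,T2}. Trentinaglia \cite{T1,T2} overcame this by introducing smooth Euclidean fields, whose fibres may jump in dimension. The representations of a Lie groupoid $\G$ on such fields determine a Tannakian groupoid $\T(\G)$, which carries a topology and a sheaf of functions making it a $C^\infty$-space, and there is a canonical homomorphism $\pi:\G\to\T(\G)$. The main result of \cite{T1}, which we prove again here as Theorem~\ref{main}, is the following.

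\begin{theorem*}[Trentinaglia]
If $\G$ is a proper Lie groupoid, then $\pi:\G\to\T(\G)$ is an isomorphism of groupoids and of $C^\infty$-spaces. In particular $\T(\G)$ is a Lie groupoid, and $\pi$ is an isomorphism of Lie groupoids.
\end{theorem*}

The original proof reduces both halves to compact groups. For injectivity it combines Zung's linearization theorem \cite{Zung} (see \cite{CS} for a later proof) with the Peter--Weyl theorem, the Morita invariance of representations and a cut-off construction. For surjectivity it extends intertwiners from an isotropy group to its orbit and then to the whole base, and appeals to the classical duality theorem. More recently, Trentinaglia \cite{T4} proved a topological analogue for proper locally compact groupoids. There the isotropy representations are extended by means of an almost representation theorem, which is proved by recursive averaging. The representations so obtained are continuous, and the smooth statement above is not addressed.

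We make no reduction to compact groups and extend nothing from the isotropy. A function $k\in C_c^\infty(\G)$ defines an equivariant family of compact convolution operators $K_x$ on the $L^2$-spaces of the source fibres. If $h$ is a bump function supported away from zero, then \emph{the images of the operators $h(K_x)$ already form a representation on a smooth Euclidean field over the whole base}. The dimension jumps when an eigenvalue enters or leaves the set $\{h\ne0\}$, and a Euclidean field allows exactly this behaviour. These representations give injectivity. For surjectivity, we observe that Haar integration is a morphism into the trivial representation, so that it commutes with every arrow of $\T(\G)$, and we apply this to the powers of a single function. Apart from the textbook facts recalled in \S\ref{groupoids}, the tools are tubular neighbourhoods, the inverse function theorem, Fourier inversion, and the spectral theorem for compact self-adjoint operators.

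The ideas have well-known ancestors. Finding representations in the eigenspaces of convolution operators is the method of Peter and Weyl \cite{PW}. For groupoids, the regular representation is studied as a field of Hilbert spaces in \cite{Bos}, equivariant compact operators appear in \cite{Pat}, and projections in groupoid $C^*$-algebras are related to equivariant vector bundles in \cite{EM}. De la Harpe and Karoubi \cite{HK} use functional calculus to produce representations of compact groups. Our surjectivity argument adapts the classical comparison of Haar integrals on a compact group and on its Tannaka group, for which see \cite[\S1]{JS}; the morphism it uses is an average of the kind considered in \cite[\S6]{T1}. The final passage from a bijection to a diffeomorphism is a shortened form of the one in \cite[\S8]{T1}. Our contribution is the smooth, global construction of Proposition~\ref{field} and the resulting direct proof. We take definitions from \cite{T1}, but no results.

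\tableofcontents

\section{Proper Lie Groupoids}\label{groupoids}

This section fixes the notation and states the two standard facts about Lie groupoids on which we rely. A general reference is \cite{MM}.

\bigskip

\noindent Throughout, $\G$ is a \emph{proper} Lie groupoid over a Hausdorff, second countable manifold $M$. This means that the manifold of arrows is Hausdorff and that $(s,t):\G\to M\times M$ is a proper map. The manifold of arrows is then $\sigma$-compact, hence second countable. We write $1_x$ for the unit at $x$, $\G^x=s^{-1}(x)$ for the source fibre, and $\G(S,S')=s^{-1}(S)\cap t^{-1}(S')$. For compact $L\subset M$, the restriction of $s$ to $t^{-1}(L)$ is proper, and therefore closed. In particular $\G(x,L)$ is compact.

\begin{para}{Isotropy.}\label{isotropy}
Each $\G(x,x)$ is a Lie group, and $t$ makes $\G^x$ a principal $\G(x,x)$-bundle over the orbit of $x$, which is an immersed submanifold of $M$ \cite[Theorem~5.4]{MM}. Consequently, if $g\in\G^x$, any vector $X\in T_g\G$ annihilated by $ds$ and $dt$ is the velocity at $\tau=0$ of a curve $\tau\mapsto g\exp(\tau Z)$, with $Z$ in the Lie algebra of $\G(x,x)$.
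\end{para}

\begin{para}{Haar systems.}\label{haar}
Choose a metric on the vector bundle $\ker ds$ along the units, and spread it over $\G$ by right translations. The resulting Riemannian measures $\mu^x$ on the fibres $\G^x$ have positive densities which are smooth on $\G$, and they are right invariant:
\begin{equation}\label{invariance}
\int_{\G^y}f(ag)\,d\mu^y(a)=\int_{\G^x}f(a)\,d\mu^x(a)\qquad\text{for }g\in\G(x,y).
\end{equation}
Let $V\subset M$ be open and $L\subset M$ compact. If $f$ is smooth on $s^{-1}(V)$ and vanishes outside $t^{-1}(L)$, then $s$ is proper on its support, so $x\mapsto\int f\,d\mu^x$ is smooth on $V$. We fix the measures $\mu^x$ once and for all. They need not be normalized.
\end{para}

\section{Smooth Euclidean Fields and the Tannakian Groupoid}\label{definitions}

We recall the objects that enter the theorem. The definitions are those of \cite[\S\S4, 5, 7]{T1}, written out fibre by fibre. Hermitian forms are linear in the first variable.

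\begin{para}{Smooth Euclidean fields.}\label{euclid}
A \emph{smooth Euclidean field} $E$ over $M$ is a family of complex Hilbert spaces $E_x$ together with a sheaf of $C^\infty_M$-modules of sections of this family, called the \emph{smooth sections}, such that
\begin{itemize}
\item[i)] the values at $x$ of the local smooth sections are dense in $E_x$;
\item[ii)] the inner product of two smooth sections is a smooth function;
\item[iii)] the sheaf is locally finitely generated.
\end{itemize}
By i) and iii), each $E_x$ is finite dimensional and each of its vectors is the value of a local smooth section. After multiplication by a bump function, this section may be taken to be global.

A \emph{morphism} is a family of linear maps which takes smooth sections to smooth sections. The direct sum, tensor product and conjugate are formed fibrewise, their sheaves being generated by the sections $\zeta\oplus\eta$, $\zeta\otimes\eta$ and $\bar\zeta$. The unit $\one$ has fibre $\CC$ and the smooth functions as its sections. A \emph{metric} on $E$ is a family $\phi$ of positive definite Hermitian forms $\phi_x$ such that $\phi(\zeta,\eta)$ is smooth for all smooth sections $\zeta,\eta$. The given inner product is an example.
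\end{para}

\begin{para}{Representations.}
A \emph{representation} $R=(E,\varrho)$ of $\G$ is a smooth Euclidean field $E$ with linear maps $\varrho(g):E_{sg}\to E_{tg}$ which respect units and composition and form a morphism $s^*E\to t^*E$. The last condition says that for each local smooth section $\zeta$ one has, locally in $g$,
\begin{equation}\label{action}
\varrho(g)\,\zeta(sg)=\sum_{i=1}^d f_i(g)\,\zeta_i(tg)
\end{equation}
with smooth functions $f_i$ and smooth sections $\zeta_i$. It suffices to check this on generators $\zeta$. Morphisms of representations are the equivariant morphisms of fields. The operations $\oplus$, $\otimes$ and conjugation carry over to representations, and $\one$ is a representation with the trivial action.
\end{para}

\begin{para}{The Tannakian groupoid.}
An arrow $\lambda:x\to y$ of $\T=\T(\G)$ is a family of linear isomorphisms $\lambda_R:E_x\to E_y$, natural in $R=(E,\varrho)$, such that
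\[
\lambda_{R\otimes S}=\lambda_R\otimes\lambda_S,\qquad \lambda_\one=\id,\qquad \lambda_{\bar R}=\overline{\lambda_R}.
\]
Naturality implies $\lambda_{R\oplus S}=\lambda_R\oplus\lambda_S$. Arrows are composed componentwise. The \emph{canonical homomorphism} $\pi:\G\to\T$ is the identity on $M$ and is given on arrows by $\pi(g)_R=\varrho(g)$.
\end{para}

\begin{para}{Representative functions.}\label{functions}
A representation $R=(E,\varrho)$, a metric $\phi$ on $E$ and global smooth sections $\zeta,\zeta'$ define a \emph{representative function} on $\T$,
\begin{equation}\label{coefficient}
r(\lambda)=\phi_{t\lambda}\bigl(\lambda_R\,\zeta(s\lambda),\,\zeta'(t\lambda)\bigr).
\end{equation}
Let $\Rf$ be the set of these functions. The topology of $\T$ is the coarsest one for which they are all continuous. The $C^\infty$-structure of $\T$ is the sheaf $\Rf^\infty$ of functions which are locally of the form $F(r_1,\dots,r_m)$, with real $r_i\in\Rf$ and $F\in C^\infty(\RR^m)$. To say that $\pi$ is an \emph{isomorphism of $C^\infty$-spaces} is to say that it is a homeomorphism under which $\Rf^\infty$ corresponds to the sheaf of real smooth functions on $\G$.

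Three properties follow at once from the definitions.
\begin{itemize}
\item[(a)] $\Rf$ is an algebra closed under conjugation, as one sees by taking direct sums, tensor products and conjugates of the data $(R,\phi,\zeta,\zeta')$. It contains $f\circ s$ and $f\circ t$ for all $f\in C^\infty(M)$, as one sees by taking $R=\one$. In particular it contains the constants, and $s,t$ are continuous on $\T$.
\item[(b)] $\Rf$ separates the arrows of $\T$, so $\T$ is Hausdorff. Indeed, the functions $f\circ s$ and $f\circ t$ determine the source and target of $\lambda$, and \eqref{coefficient} then determines each $\lambda_R$, since global sections pass through all vectors.
\item[(c)] For each $r\in\Rf$ the function $r\circ\pi$ is smooth, by \eqref{action}. In particular $\pi$ is continuous.
\end{itemize}
\end{para}

\section{Construction of Representations}\label{construction}

In this section we produce enough representations to separate the arrows of $\G$. We begin with a standard lemma. Smoothness of a family of operators always refers to the operator norm.

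\begin{lemma}\label{calculus}
Let $y\mapsto T_y$ be a smooth family of bounded self-adjoint operators on a Hilbert space, and let $h\in C_c^\infty(\RR)$. Then $y\mapsto h(T_y)$ is smooth.
\end{lemma}

\begin{proof}
By Fourier inversion, $h(T_y)=\int\hat h(\tau)\,e^{i\tau T_y}\,d\tau$ with $\hat h$ rapidly decreasing. The operators $e^{i\tau T_y}$ are unitary and depend smoothly on $(\tau,y)$. For a coordinate derivative $\partial$ in $y$, Duhamel's formula reads
\[
\partial e^{i\tau T_y}=i\tau\int_0^1e^{i\theta\tau T_y}\,(\partial T_y)\,e^{i(1-\theta)\tau T_y}\,d\theta .
\]
By induction, the $y$-derivatives of order $n$ are $O\bigl((1+|\tau|)^n\bigr)$, locally uniformly in $y$. We may therefore differentiate under the integral any number of times.
\end{proof}

\begin{para}{Convolution operators.}\label{convolution}
Put $H_x=L^2(\G^x,\mu^x)$. The restrictions $\xi_x=\xi|_{\G^x}$ of the functions $\xi\in C_c^\infty(\G)$ are dense in $H_x$. By \eqref{invariance}, each $g\in\G(x,y)$ defines a unitary operator
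\[
U_g:H_x\to H_y,\qquad (U_gw)(a)=w(ag),
\]
and $g\mapsto U_g$ respects units and composition.

Let $k\in C_c^\infty(\G)$ be real, with $k(g^{-1})=k(g)$ for all $g$, and put $L=s(\supp k)=t(\supp k)$. Define $K_x:H_x\to H_x$ by
\[
(K_xw)(a)=\int_{\G^x}k(ab^{-1})\,w(b)\,d\mu^x(b).
\]
The kernel is real, symmetric and smooth, and it vanishes unless $a$ and $b$ both lie in the compact set $\G(x,L)$. Hence $K_x$ is compact and self-adjoint. By \eqref{invariance}, $U_gK_x=K_yU_g$.

Now let $h\in C_c^\infty(\RR\setminus\{0\})$ be real. Then $h(K_x)$ has finite rank, and $U_gh(K_x)=h(K_y)U_g$. Set
\[
E_x=h(K_x)H_x,\qquad \varrho(g)=U_g|_{E_{sg}}.
\]
We give $E_x$ the inner product of $H_x$, and we equip $E$ with the sheaf of $C^\infty_M$-modules generated by the sections
\[
\sigma_\xi:x\mapsto h(K_x)\,\xi_x,\qquad \xi\in C_c^\infty(\G).
\]
\end{para}

\begin{proposition}\label{field}
The pair $(E,\varrho)$ is a representation of $\G$ on a smooth Euclidean field.
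\end{proposition}

\begin{proof}
Condition i) of \ref{euclid} holds because the $\xi_x$ are dense in $H_x$. We fix $x_0\in M$ and prove ii) and iii) near $x_0$, and \eqref{action} for $tg$ near $x_0$.

\smallskip
(a) \emph{Passage to a fixed Hilbert space.} Let $N$ be a compact neighbourhood of $\G(x_0,L)$ in $\G^{x_0}$. Let $p$ be a smooth retraction of a tubular neighbourhood of $\G^{x_0}$ onto $\G^{x_0}$. The map $(p,s)$ into $\G^{x_0}\times M$ is injective on the compact set $N$ and is a local diffeomorphism at each of its points. It is therefore a diffeomorphism of a neighbourhood of $N$ onto a product $N'\times V$ of open sets, with $N\subset N'$ and $x_0\in V$. Write its inverse as $(n,y)\mapsto\Psi_y(n)\in\G^y$. Since $s$ is closed on $t^{-1}(L)$, we can shrink $V$ so that
\[
\G(y,L)\subset\Psi_y(N)\qquad\text{for all }y\in V.
\]

We have $\Psi_y^*\mu^y=m_y^2\,\mu^{x_0}$, with $m_y(n)$ positive and smooth on $N'\times V$. Put $\Hs=L^2(N,\mu^{x_0})$ and define
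\[
J_y:H_y\to\Hs,\qquad (J_yw)(n)=m_y(n)\,w(\Psi_y(n)).
\]
This operator maps the subspace of functions supported in $\Psi_y(N)$ unitarily onto $\Hs$ and vanishes on its orthogonal complement. The operator $K_y$ takes its values in that subspace and also vanishes on the complement. Since $h(0)=0$, it follows that
\begin{equation}\label{model}
h(K_y)=J_y^*\,h(T_y)\,J_y,\qquad\text{where }T_y=J_yK_yJ_y^* .
\end{equation}
The compact self-adjoint operator $T_y$ has kernel
\[
m_y(n)\,k\bigl(\Psi_y(n)\Psi_y(n')^{-1}\bigr)\,m_y(n'),
\]
which is smooth on $N'\times N'\times V$. As $N$ is compact, $T_y$ is smooth in $y$, and by Lemma~\ref{calculus} so is $h(T_y)$. In the same way, for each $\xi\in C_c^\infty(\G)$ the map
\begin{equation}\label{vector}
t^{-1}(V)\to\Hs,\qquad g\mapsto J_{tg}U_g\,\xi_{sg}
\end{equation}
is smooth, because $m_{tg}(n)\,\xi(\Psi_{tg}(n)g)$ is a smooth function of $(n,g)$. Restricting to units shows that $y\mapsto J_y\xi_y$ is smooth. Hence
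\[
\langle\sigma_\xi(y),\sigma_\eta(y)\rangle=\langle h(T_y)J_y\xi_y,\,h(T_y)J_y\eta_y\rangle
\]
is smooth in $y$. This proves ii).

\smallskip
(b) \emph{Local generators.} Choose $u\in C_c^\infty(\RR\setminus\{0\})$ with $u=1$ on $\supp h$. The operator $u(T_{x_0})$ has finite rank, and the vectors $J_{x_0}\xi_{x_0}$ are dense in $\Hs$. We can therefore find $e_1,\dots,e_d\in\Hs$ and $\xi^1,\dots,\xi^d\in C_c^\infty(\G)$ such that the smooth family
\[
F_y=\sum_{i=1}^d\langle\,\cdot\,,e_i\rangle\,J_y\xi^i_y
\]
satisfies $\|u(T_{x_0})-F_{x_0}\|<1$. The family $A_y=1-u(T_y)+F_y$ is smooth by Lemma~\ref{calculus} and is invertible at $x_0$. After shrinking $V$, it has a smooth inverse on $V$.

Since $hu=h$, we have $h(T_y)A_y=h(T_y)F_y$, that is, $h(T_y)=h(T_y)F_yA_y^{-1}$. By \eqref{model},
\[
h(K_y)\,w=\sum_{i=1}^d\langle A_y^{-1}J_yw,\,e_i\rangle\;\sigma_{\xi^i}(y)\qquad(y\in V,\ w\in H_y).
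\]
For $\xi\in C_c^\infty(\G)$ and $g\in t^{-1}(V)$, take $y=tg$ and $w=U_g\xi_{sg}$. This gives
\[
\varrho(g)\,\sigma_\xi(sg)=\sum_{i=1}^d\langle A_{tg}^{-1}J_{tg}U_g\,\xi_{sg},\,e_i\rangle\;\sigma_{\xi^i}(tg).
\]
The coefficients are smooth in $g$, by \eqref{vector}, so \eqref{action} holds. For $g=1_y$ the same formula shows that $\sigma_{\xi^1},\dots,\sigma_{\xi^d}$ generate the sheaf over $V$, which is iii).
\end{proof}

\begin{proposition}\label{injective}
The canonical homomorphism $\pi$ is injective.
\end{proposition}

\begin{proof}
Since $\pi$ is a homomorphism and is the identity on $M$, it suffices to find, for $g\in\G(x,x)$ with $g\ne1_x$, a representation in which $g$ acts nontrivially. Choose a real $k_0\in C_c^\infty(\G)$ which is $1$ at $1_x$ and $0$ at $g$ and $g^{-1}$, and put $k(a)=k_0(a)+k_0(a^{-1})$. The operators $U_gK_x$ and $K_x$ have the continuous kernels $k(agb^{-1})$ and $k(ab^{-1})$, which differ at $a=b=1_x$. Thus $U_gK_x\ne K_x$. By the spectral theorem, $U_gw\ne w$ for some eigenvector $w$ of $K_x$ with eigenvalue $\kappa\neq0$. Choose $h$ with $h(\kappa)=1$. In the representation of Proposition~\ref{field} we then have $w\in E_x$ and $\varrho(g)w\ne w$.
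\end{proof}

\section{Proof of the Reconstruction Theorem}

We first show that right translation by an arrow of $\T$ preserves Haar integrals, just as right translation by an arrow of $\G$ does in \eqref{invariance}.

\begin{lemma}\label{integral}
Let $\lambda:x\to y$ be an arrow of $\T$, and let $r\in\Rf$ and $\chi\in C_c^\infty(M)$. Then $a\mapsto r(\pi(a)\lambda)$ is smooth on $\G^y$, and
\[
\int_{\G^y}r\bigl(\pi(a)\lambda\bigr)\,\chi(ta)\,d\mu^y(a)=\int_{\G^x}r\bigl(\pi(a)\bigr)\,\chi(ta)\,d\mu^x(a).
\]
\end{lemma}

\begin{proof}
Write $r$ as in \eqref{coefficient}. For $z\in M$ and $v\in E_z$, put
\[
I_z(v)=\int_{\G^z}\phi_{ta}\bigl(\varrho(a)v,\,\zeta'(ta)\bigr)\,\chi(ta)\,d\mu^z(a).
\]
If $\eta$ is a smooth section over $V$, then $a\mapsto\phi_{ta}(\varrho(a)\eta(sa),\zeta'(ta))$ is smooth on $s^{-1}(V)$, by \eqref{action}. Taking $\eta$ through $\lambda_R\zeta(x)$ gives the first assertion. By \ref{haar}, it also follows that $I_z$ is well defined and that $z\mapsto I_z(\eta(z))$ is smooth. By \eqref{invariance}, $I_{tg}\circ\varrho(g)=I_{sg}$ for all $g\in\G$. Hence $I:R\to\one$ is a morphism of representations. Naturality of $\lambda$ gives
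\[
I_y\circ\lambda_R=\lambda_\one\circ I_x=I_x ,
\]
and we evaluate this identity at $\zeta(x)$.
\end{proof}

\begin{proposition}\label{surjective}
The canonical homomorphism $\pi$ is surjective.
\end{proposition}

\begin{proof}
Suppose that $\lambda:x\to y$ is not in the image. Choose $\chi\in C_c^\infty(M)$ with $\chi\ge0$ and $\chi(x)=\chi(y)=1$. The set $C=\G(x,\supp\chi)$ is compact and nonempty. By \ref{functions}, for each $g\in C$ there is $r_g\in\Rf$ with $r_g(\lambda)=0$ and $r_g(\pi(g))\ne0$. By compactness, a finite sum $q$ of functions $|r_g|^2$ satisfies $q(\lambda)=0$ and $\delta\le q\circ\pi\le c$ on $C$, for some constants $0<\delta\le c$. The real function $r=(c-q)/(c-\delta/2)$ belongs to $\Rf$, and
\[
r(\lambda)>1,\qquad 0\le r\circ\pi<1\ \text{ on }C.
\]

Apply Lemma~\ref{integral} to $r^{2n}$ and let $n\to\infty$. The right-hand side tends to zero. On the left, the integrand is nonnegative, and it is at least $1/2$, for all $n$, on a fixed neighbourhood of $1_y$ in $\G^y$. This neighbourhood has positive measure, so we have a contradiction.
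\end{proof}

\noindent It remains to compare the topologies and the differentiable structures.

\begin{theorem}[Reconstruction Theorem]\label{main}
For every proper Lie groupoid $\G$, the canonical homomorphism $\pi:\G\to\T(\G)$ is an isomorphism of groupoids and of $C^\infty$-spaces. Hence $\T(\G)$ is a Lie groupoid, and $\pi$ is an isomorphism of Lie groupoids.
\end{theorem}

\begin{proof}
By Propositions \ref{injective} and \ref{surjective}, $\pi$ is an isomorphism of groupoids.

\smallskip
(a) \emph{The topology.} For compact $L\subset M$, $\pi$ is a continuous bijection of the compact space $\G(L,L)$ onto the Hausdorff space $\T(L,L)$, and so a homeomorphism between them. Since $s$ and $t$ are continuous on $\T$, the interiors of the sets $\T(L,L)$ cover $\T$. Thus $\pi$ is a homeomorphism.

\smallskip
(b) \emph{Tangent vectors.} Let $g\in\G(x,y)$, and suppose that $X\in T_g\G$ annihilates $r\circ\pi$ for all $r\in\Rf$. We claim that $X=0$. The functions $f\circ s$ and $f\circ t$ show that $ds(X)=0$ and $dt(X)=0$. By \ref{isotropy}, $X$ is the velocity of a curve $g\exp(\tau Z)$. Each representation $(E,\varrho)$ restricts to a homomorphism $\G(x,x)\to GL(E_x)$, which is smooth by \ref{functions}(c). Denote its differential by $\dot\varrho$. For $r$ as in \eqref{coefficient},
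\[
0=X(r\circ\pi)=\phi_y\bigl(\varrho(g)\,\dot\varrho(Z)\,\zeta(x),\ \zeta'(y)\bigr).
\]
The vectors $\zeta(x)$ and $\zeta'(y)$ are arbitrary, so $\dot\varrho(Z)=0$. Hence $\varrho(\exp\tau Z)=\id$ for all $\tau$, in every representation. Since $\pi$ is injective, $\exp\tau Z=1_x$ for all $\tau$. Therefore $Z=0$ and $X=0$.

\smallskip
(c) \emph{The $C^\infty$-structure.} By \ref{functions}(c), sections of $\Rf^\infty$ pull back to smooth functions on $\G$. Conversely, fix $g\in\G$. As $\Rf$ is closed under taking real and imaginary parts, step (b) shows that the differentials of the functions $r\circ\pi$, with $r\in\Rf$ real, span $T_g^*\G$. By the inverse function theorem, some of these functions, say $r_1\circ\pi,\dots,r_m\circ\pi$, form a chart about $g$. Any real smooth function $f$ defined near $g$ therefore agrees, on a smaller neighbourhood, with $F(r_1\circ\pi,\dots,r_m\circ\pi)$ for some $F\in C^\infty(\RR^m)$. By step (a), $f\circ\pi^{-1}=F(r_1,\dots,r_m)$ on a neighbourhood of $\pi(g)$.

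\smallskip
Thus $\pi$ is an isomorphism of $C^\infty$-spaces. In particular $(\T,\Rf^\infty)$ is a manifold, and its groupoid operations are smooth because they correspond under $\pi$ to those of $\G$.
\end{proof}

\begin{para}{Remark.}
Lemma~\ref{integral} and Proposition~\ref{surjective} do not depend on \S\ref{construction}. Their proofs apply to any full subcategory of representations that contains $\one$ and is closed under direct sums, tensor products and conjugation. For representations on vector bundles, this recovers the surjectivity theorem of \cite{T3}.
\end{para}

\begin{thebibliography}{99}

\bibitem{Bos} R.~Bos, \emph{Continuous representations of groupoids}, arXiv:math/0612639.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of Compact Lie Groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{CS} M.~Crainic and I.~Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 723--746.

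\bibitem{EM} H.~Emerson and R.~Meyer, \emph{Equivariant representable K-theory}, arXiv:0710.1410.

\bibitem{HK} P.~de la Harpe and M.~Karoubi, \emph{Repr\'esentations approch\'ees d'un groupe dans une alg\`ebre de Banach}, Manuscripta Math. 22 (1977), 293--310.

\bibitem{JS} A.~Joyal and R.~Street, \emph{An introduction to Tannaka duality and quantum groups}, in: Category Theory (Como, 1990), Lecture Notes in Math. 1488, Springer, 1991, 413--492.

\bibitem{LO} W.~L\"uck and B.~Oliver, \emph{The completion theorem in K-theory for proper actions of a discrete group}, Topology 40 (2001), 585--616.

\bibitem{MM} I.~Moerdijk and J.~Mr\v cun, \emph{Introduction to Foliations and Lie Groupoids}, Cambridge Studies in Advanced Mathematics 91, Cambridge University Press, 2003.

\bibitem{Pat} A.~L.~T.~Paterson, \emph{The analytic index for proper, Lie groupoid actions}, arXiv:math/0310117.

\bibitem{PW} F.~Peter and H.~Weyl, \emph{Die Vollst\"andigkeit der primitiven Darstellungen einer geschlossenen kontinuierlichen Gruppe}, Math. Ann. 97 (1927), 737--755.

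\bibitem{T1} G.~Trentinaglia, \emph{A Tannaka theorem for proper Lie groupoids}, arXiv:0809.4423.

\bibitem{T2} G.~Trentinaglia, \emph{Tannaka duality for proper Lie groupoids}, PhD thesis, Utrecht University, 2008, arXiv:0809.3394.

\bibitem{T3} G.~Trentinaglia, \emph{On the role of effective representations of Lie groupoids}, arXiv:0903.5422.

\bibitem{T4} G.~Trentinaglia, \emph{Almost representations of groupoids on Banach bundles}, arXiv:2406.00728.

\bibitem{Zung} N.~T.~Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 39 (2006), 841--869.

\end{thebibliography}

\end{document}
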